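\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\O{\Omega}
\def\p{\partial}
\def\l{\lambda}
\def\s{\sigma}
\def\ep{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\cE{\mathcal E}
\def\cT{\mathcal T}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cJ{\mathcal J}
\def\be{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Classical Neumann Problems for Hessian equations on nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qiu and Xia solved the classical Neumann problem for the $k$-Hessian equation on uniformly convex domains in $\mathbb R^n$. We solve it for $k=n-1$ on every strictly $(n-2)$-convex domain. Together with the case $k=2$ and a counterexample of Lyu, this shows that the problem is solvable on all strictly $(k-1)$-convex domains, for all smooth data, exactly when $k\in\{1,2,n-1,n\}$. For the other values of $k$ we give a necessary and sufficient condition on the data.
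\end{abstract}

\section{Introduction}

Let $\O\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary and outer unit normal $\nu$. Whatever the shape of $\O$, Poisson's equation $\Delta u=f$ has a solution with $u_\nu=\l+\varphi$ for exactly one constant $\l$. For the $k$-Hessian equation, the corresponding question is the classical Neumann problem
\begin{equation}\label{N}
\begin{cases}
\s_k(D^2u)=f(x)&\text{in }\O,\\
u_\nu=\l+\varphi(x)&\text{on }\p\O,
\end{cases}
\end{equation}
for the pair $(\l,u)$. Throughout, $f\in C^\infty(\bar\O)$ is positive and $\varphi\in C^\infty(\p\O)$. Solutions are required to be smooth and admissible on $\bar\O$, that is, $D^2u\in\Gamma_k$, see Section 2.

On uniformly convex domains, \eqref{N} was solved by Lions-Trudinger-Urbas \cite{LTU} for $k=n$, and by Qiu-Xia \cite{QX} for all $k$, building on Ma-Qiu \cite{MQ}. The Dirichlet problem needs less. By Caffarelli-Nirenberg-Spruck \cite{CNS}, it suffices that $\O$ be \emph{strictly $(k-1)$-convex}: the principal curvatures of $\p\O$ satisfy $\s_j(\kappa)>0$ for $1\le j\le k-1$. One would like to know whether this condition suffices for \eqref{N}.

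For the Robin condition $u_\nu=-au+\varphi$ with $a>0$, it does if $\O$ is also convex \cite{MQ,CZ} or, by a result of Jiang-Trudinger, if $a$ is large, see \cite[Section 1]{Lyu}. Recently Lyu \cite{Lyu} weakened the regularity assumptions of \cite{QX} on uniformly convex domains, and found a negative answer for $3\le k\le n-2$: there are a smooth strictly $(k-1)$-convex domain and a smooth $\varphi$ for which \eqref{N} with $f=1$ has no $k$-convex solution in $C^{1,\gamma}(\bar\O)$, $\gamma>1/3$ \cite[Example 5.1]{Lyu}. For $k=2$, Hung-Liu-Trudinger have remarked that global $C^2$ estimates hold on mean convex domains, as reported in \cite[Section 1]{Lyu}. This leaves $k=n-1\ge3$.

Our main result settles this case, and so determines the whole range.

\begin{thm}\label{main}
Let $k\in\{1,2,n-1,n\}$ and let $\O$ be strictly $(k-1)$-convex. Then \eqref{N} has a solution for all $f$ and $\varphi$. The constant $\l$ is unique, and $u$ is unique up to an additive constant.
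\end{thm}

By Lyu's example the statement is false for every other $k$. For $k=n-1$ the domains allowed are far from convex. For example, they include thin tubes around embedded closed curves.

For arbitrary $k$ we can characterize the data for which a solution exists. For $f\ge0$ put
\[
\l(f,\varphi)=\inf\Big\{\max_{\p\O}(w_\nu-\varphi):\ w\in C^\infty(\bar\O)\text{ admissible},\ \s_k(D^2w)\ge f\Big\}.
\]

\begin{thm}\label{crit}
Let $2\le k\le n$ and let $\O$ be strictly $(k-1)$-convex. Then \eqref{N} has a solution if and only if $\l(f,\varphi)>\l(0,\varphi)$, and in that case $\l=\l(f,\varphi)$. In particular there is a solution whenever
\begin{equation}\label{suff}
\int_{\p\O}(\varphi-\min\varphi)<n\int_\O\big(f/C_n^k\big)^{1/k},
\end{equation}
and hence for every $f$ when $\varphi$ is constant.
\end{thm}

This criterion resembles the one of Guo-Song \cite{GS} on closed manifolds. For $k=2$ we can characterize the domains.

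\begin{thm}\label{two}
Let $k=2$. Then \eqref{N} has a solution for all $f$ and $\varphi$ if and only if the mean curvature $H$ of $\p\O$ is nonnegative.
\end{thm}

In view of the remark of Hung-Liu-Trudinger, we do not claim the $C^2$ estimate behind Theorem \ref{two} as new. We include a short derivation of it from the interior estimates of Li-Wu \cite{LW} and Chen-Zhou-Zhu \cite{CZZ}.

We now describe the proof of Theorem \ref{main} for $k=n-1\ge3$. The usual bound for tangential second derivatives needs $\kappa_i>0$, and interior $C^2$ estimates fail by Pogorelov's example. What remains is the inequality $\kappa_i+\kappa_j>0$ for $i\ne j$. We first use it to show that, to leading order, $D^2u$ can blow up in only one direction $e_1$. We use it again, in a two-point maximum principle, to show that at a blow-up point $u$ separates from its tangent plane by at most $C(|z\cdot e_1|+|z|^2)$. This is the borderline growth in Alexandrov's strict convexity theorem for the planar Monge-Amp\`ere equation, and a logarithmic barrier shows that it is incompatible with $f>0$.

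The doubling of variables is in the spirit of Ishii-Lions \cite{IL}. We couple the two points through the description of $\Gamma_{n-1}$ by trace-free matrices, due to Saunderson \cite{Sau}. Our inequalities for logarithms of eigenvalues are related to those of Gleason-Wolff \cite{GW} and Ren-Wang \cite{RW}.

\section{Preliminaries}

Let $k\ge2$, and let $\Gamma_k$ be the cone of symmetric matrices with $\s_1,\dots,\s_k>0$. Let $G\in\Gamma_k$ have eigenvalues $\l_1\ge\dots\ge\l_n$ and orthonormal eigenvectors $e_i$. Matrix entries always refer to this basis. We write $\l^-=\max(0,-\l_n)$, and $\s_{j;i}$, $\s_{j;il}$ for $\s_j$ with the indicated eigenvalues omitted. Put
\[
\rho=\s_k/\s_{k-1;n},\qquad A=\rho\,D\log\s_k(G),\qquad Q=-\rho\,D^2\log\s_k(G).
\]
The following facts are standard, see \cite{CNS,CW}. The cone $\Gamma_k$ is convex, $\s_k^{1/k}$ is concave on it, and $|G|\le\tr G$. We have $A=\diag(a_i)$ with $0<a_1\le\dots\le a_n=1$, $\tr(AG)=k\rho$, and $\tr(AY)\ge0$ for $Y\in\bar\Gamma_k$. Moreover
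\[
Q(X)=Q_0(X)+\sum_{i\ne j}c_{ij}X_{ij}^2,\qquad c_{ij}=\frac{\s_{k-2;ij}}{\s_{k-1;n}}>0,\qquad (\l_i-\l_j)c_{ij}=a_j-a_i,
\]
where $Q_0\ge0$ depends only on the diagonal of $X$. We set $\|X\|^2=\sum_{j,l}a_lX_{jl}^2$.

\begin{lem}\label{neg}
If $\l_n<0$ and $\l_i\le K\l^-$, then $a_i\ge c(k,K)>0$.
\end{lem}

\begin{proof}
Let $i<n$, $s_j=\s_{j;in}$, and write $\s_{k-1;i}=s_{k-1}-\l^-s_{k-2}=\eta\l^-s_{k-2}$ with $\eta>0$. We have $0<\s_k=\l_i\s_{k-1;i}+s_k-\l^-s_{k-1}$. Newton's inequality $s_ks_{k-2}\le\frac{k-1}ks_{k-1}^2$ gives $0<K\eta+\frac{k-1}k(1+\eta)^2-(1+\eta)$. Thus $\eta\ge c$, and $a_i=\eta/(\eta+1+\l_i/\l^-)\ge c$.
\end{proof}

Let $s$ be a smooth function which near $\p\O$ is the signed distance, negative in $\O$. Put $\nu=Ds$ and $h=D^2s$, and let $\pi$ be the nearest point projection onto $\p\O$. If $\O$ is strictly $(k-1)$-convex, then for suitable constants
\begin{equation}\label{geo}
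h+C\nu\otimes\nu-cI\in\Gamma_k\quad\text{near }\p\O.
\end{equation}

\section{Classical Neumann problems}

In this section we prove the estimates common to all $k\ge2$, and then Theorems \ref{crit} and \ref{two}. We consider solutions of \eqref{N} with $\int_\O u=0$, where $\log f$ and $\varphi$ range over bounded sets of $C^\infty$. Positive constants $c,C$ depend only on $k$, $\O$ and these sets.

Put $\psi=\l+\varphi$, let $\phi$ be $s\,\psi\circ\pi$ times a fixed cutoff equal to $1$ near $\p\O$, and let $v=u-\phi$. Then $v_\nu=0$ on $\p\O$. We use the notation of Section 2 with $G=D^2u$, and set $L=A^{ij}\p_{ij}$ and $M=\max_{\bar\O}\l_1$. By the Newton-Maclaurin inequalities $\rho\le C\l_1^{-1/(k-1)}\le C$. Also
\begin{equation}\label{diff}
Lu=k\rho,\qquad Lu_\xi=\rho(\log f)_\xi,\qquad Lu_{\xi\eta}=Q(D^2u_\xi,D^2u_\eta)+\rho(\log f)_{\xi\eta}.
\end{equation}

The gradient estimate of \cite{QX} holds without any convexity.

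\begin{prop}\label{grad}
On any smooth bounded domain, $|\l|+\|u\|_{C^1}\le C$.
\end{prop}

\begin{proof}
\textit{Step 1.} We have $\int_{\p\O}\psi=\int_\O\Delta u>0$. For $K$ large in terms of $\max f$, the minimum of $u-K|x|^2$ is attained on $\p\O$. So $\l+\min\varphi\le C(\O,\max f)$, and $|\l|\le C$.

\textit{Step 2.} We use a test function of the type in \cite{CW,MQ}. Let $\omega=1+\operatorname{osc}v$ and $g(v)=-\frac14\log(\omega+\max v-v)$, so that $\frac1{8\omega}\le g'\le\frac1{4\omega}$ and $g''=4g'^2$. On $\p\O$ we have $\p_\nu|Dv|^2=-2h(Dv,Dv)$. Hence, for $K$ large, $P=\log|Dv|^2+g(v)-Ks$ attains its maximum in $\O$. Suppose that $|Dv|/\omega$ is large there, and let $e=Dv/|Dv|$. From $DP=0$ we get $Ge=-\frac12g'|Dv|^2e+O(|Dv|)$. So at least half of $|e|^2$ lies in the negative eigenspaces of $G$, and $A(e,e)\ge c$ by Lemma \ref{neg}. Then
\[
0\ge LP\ge(g''-2g'^2)|Dv|^2A(e,e)-C>0,
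\]
a contradiction. Thus $|Du|\le C\omega$ on $\bar\O$.

\textit{Step 3.} Since $\Delta u>0$, we have $\int_\O|Du|^2\le\int_{\p\O}(u-\min u)\psi\le C\omega$. With Step 2, $\int_\O|Du|^{2n}\le C\omega^{2n-1}$. Morrey's inequality gives $\omega\le C\omega^{1-1/(2n)}$, so $\omega\le C$.
\end{proof}

Uniqueness in \eqref{N} follows from the maximum principle and Hopf's lemma, as in \cite{QX}. For existence we use the continuity method along a segment of data $(f,\varphi)$. The linearization $(\dot\l,\dot u)\mapsto(L\dot u,\dot u_\nu-\dot\l)$, with $\int\dot u=0$, has index zero in H\"older spaces and is injective by Hopf's lemma. This gives openness. If $M\le C$, the equation is uniformly elliptic and concave, so $\|u\|_{C^{2,\alpha}(\bar\O)}\le C$ by Lieberman-Trudinger \cite{LT}, and Schauder theory gives closedness. Unless stated otherwise we start from $u=|x|^2/2$. It remains only to bound $M$.

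\begin{prop}\label{normal}
Suppose that $\O$ is strictly $(k-1)$-convex, or that $k=2$ and $H\ge0$. Then $|Dv\cdot\nu|\le C(1+\sqrt M)|s|$ near $\p\O$. If $k=n-1$ and $\O$ is strictly $(n-2)$-convex, then $|Dv\cdot\nu|\le C|s|$.
\end{prop}

\begin{proof}
Let $w=Dv\cdot\nu$, $d=-s$ and $b=1+\sup|w|$. Since $\sum a_i|\l_i|\le k\rho+2n\l^-$, we have $|Lw|\le C(1+\l^-)$. For $K\ge1$ and $P\ge P_0$, with $P_0$ a large constant, consider the barrier
\[
\chi(d)=K^{-1}\log(1+KPe^{Kb}d)
\]
on the thin collar where $\chi\le b$. There $\chi'\ge P$ and $\chi''=-K\chi'^2$. It suffices to show that $\pm w-\chi$ has no interior maximum, for a large constant $K$ and $P=P_0+\sqrt M$, respectively $P=P_0$. At such a maximum $|G\nu|\le\chi'+C\le2\chi'$ and
\begin{equation}\label{bar}
K\chi'^2A(\nu,\nu)+\chi'\tr(Ah)\le C(1+\l^-).
\end{equation}

Let $\O$ be strictly $(k-1)$-convex. By \eqref{geo}, $\tr(Ah)\ge c-CA(\nu,\nu)$, so \eqref{bar} gives $\chi'\le C\l^-$. At least half of $|\nu|^2$ lies in eigenspaces with $|\l_i|\le4\chi'$. Hence $A(\nu,\nu)\ge c$ by Lemma \ref{neg}, and $K\chi'^2\le C\l^-$. This is false for large $K$, because $\l^-\le nM$. If $k=n-1$, then $\l_{n-1}\ge|\l_n|$, so $\l^-\le|G\nu|\le2\chi'$ and $P=P_0$ is enough.

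Now let $k=2$ and $H\ge0$, so that $\tr h\ge0$ in the collar. Put $G^0=G-u_{\nu\nu}\nu\otimes\nu$. From $A=(\Delta u\,I-G)/(\Delta u-\l_n)$ and $(\Delta u)^2=|G|^2+2f$,
\[
A(\nu,\nu)\ge\frac{2f+|G^0|^2}{4(\Delta u)^2},\qquad\tr(Ah)\ge-\frac{C|G^0|}{\Delta u}\ge-C\sqrt{A(\nu,\nu)}.
\]
Thus $K\chi'^2A(\nu,\nu)\le C(1+\l^-)$. For large $K$ this forces $A(\nu,\nu)<1/4$, so $\Delta u\le2u_{\nu\nu}\le4\chi'$ and $\l^-\le|G^0|$. Then $K(2f+|G^0|^2)\le C(1+|G^0|)$, which is false for large $K$.
\end{proof}

\noindent\textbf{Rescaling.} The remaining estimates are proved by contradiction, along a sequence of solutions with $M\to\infty$, on a domain as in Proposition \ref{normal}. We omit the index and pass to subsequences freely. The symbol $o(\cdot)$ refers to this sequence, with all other parameters fixed. Put
\[
\cE=1+\|D^2u\|^2,\qquad\Xi=|Dv|^2+C|x|^2.
\]
For $C$ large, $L\Xi\ge\cE$. Also $A(D\Xi,D\Xi)\le C\cE$, and $|\Xi_\nu|\le C$ on $\p\O$. Following \cite{LTU}, we remove the mixed boundary derivatives by setting
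\[
W=M^{-1}\big(D^2v+\nu\otimes hDv+hDv\otimes\nu\big),\qquad X^\xi=M^{-1}D^2u_\xi.
\]
For tangent vectors $\tau,\tau'$, differentiating $Dv\cdot\nu=0$ along $\p\O$ gives $D^2v(\nu,\tau)=-h(\tau,Dv)$ and
\[
v_{\tau\tau'\nu}+D^2v(h\tau,\tau')+D^2v(\tau,h\tau')=v_{\nu\nu}h(\tau,\tau')+O(1).
\]
By Proposition \ref{normal} we therefore have, on $\p\O$,
\begin{equation}\label{Wb}
W\nu=\gamma\nu,\quad\gamma=o(1),\qquad\p_\nu W(\tau,\tau')=-W(h\tau,\tau')-W(\tau,h\tau')+o(1).
\end{equation}

In these arguments, $\l_i,\rho,Q,c_{ij}$ refer to the matrix $D^2u/M=W+o(1)$. This does not change $A$. Now $\rho=o(1)$, $\cE=1+M^2\sum a_i\l_i^2$, and \eqref{diff} gives, for bounded vectors $\xi,\eta$,
\begin{equation}\label{Wi}
(LW)(\xi,\eta)=Q(X^\xi,X^\eta)+o(\cE),\qquad\sum_la_l|(\p_lW)\xi-X^\xi e_l|^2=o(\cE).
\end{equation}
At points where $\l_1$ stays away from zero we have $Lu=o(1)$. At such a point we may also replace $M$ by the largest eigenvalue of $D^2u$ there. We call this the normalization $\l_1=1$.

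Given finitely many curves through a point, a dot denotes the family of first derivatives along them, and $\cL$ the sum of the second derivatives. We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the $\ell^2$ product and norm of such families, and measure their errors in this norm. We always let $x$ move linearly with $\sum\dot x\otimes\dot x=A$, and a unit vector $\xi$ move on great circles. With $X=X^\xi$ and $\beta=W(\xi,\xi)$, \eqref{Wi} gives
\begin{equation}\label{Lbeta}
\cL\beta=Q(X)+4\<X\dot x,\dot\xi\>+2\<W\dot\xi,\dot\xi\>-2\beta\|\dot\xi\|^2+o(\cE+\|\dot\xi\|^2).
\end{equation}

The next proposition adapts the Pogorelov estimate of Chou-Wang \cite{CW}.

\begin{prop}\label{sub}
Let $\O$ be as in Proposition \ref{normal}, and let $\mathcal U$ be $\bar\O$ or a fixed closed collar of $\p\O$. Suppose that $|D^2u|\le C$ outside $\mathcal U$, and that there is an admissible $\underline u$ on $\mathcal U$ with $\|\underline u\|_{C^1}\le C$ and $\underline u_\nu\le u_\nu-c$ on $\p\O$. Then $M\le C$.
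\end{prop}

\begin{proof}
Suppose $M\to\infty$, and maximize $P=\log W(\xi,\xi)+\ep\Xi+N(\underline u-u)$ over $x\in\mathcal U$, $|\xi|=1$. At the maximum, $\beta$ stays away from zero and $\xi$ is a top eigenvector of $W$. If $x\in\p\O$, then $\xi$ is tangent and $P_\nu\le C-cN<0$ for large $N$, by \eqref{Wb}. So $x$ is interior to $\mathcal U$.

Normalize $\l_1=1$. Let $b_l=X(\xi,e_l)$, and let $j$ be the last index with $\l_j\to1$. From $D_xP=0$,
\[
a_lb_l^2\le Ca_l(\ep^2M^2\l_l^2+N^2)+o(\cE).
\]
Hence $a_lb_l^2\le C\ep^2\cE$ if $|\l_l|\ge1/4$, and $a_jb_l^2\le C\ep^2\cE$ if $|\l_l|<1/4$. In the second case $c_{il}\ge\frac45(a_l-a_j)$ for $i\le j$. Since $\xi$ is within $o(1)$ of the span of $e_1,\dots,e_j$,
\[
Q(X)\ge\tfrac85\sum_la_lb_l^2-C\ep^2\cE-o(\|X\|^2).
\]
In \eqref{Lbeta} take $\dot x=\sqrt{a_l}\,e_l$, and let $\dot\xi$ be a small fixed positive multiple of the projection of $X\dot x$ to $\xi^\perp$. As $L(\underline u-u)\ge-o(1)$, we obtain
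\[
0\ge\cL P\ge c\|X\|^2+(\ep-C\ep^2)\cE-o(\cE+\|X\|^2).
\]
This is false for small $\ep$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{crit}.} As in \cite{CNS}, there is an admissible $\eta$ with $\eta_\nu=1$. Indeed, $s+Cs^2$ is admissible near $\p\O$ by \eqref{geo}. Compose it with a convex nondecreasing function which is the identity near $0$ and constant slightly below, and add a small multiple of a cutoff of $|x|^2$.

Let $(\l,u)$ solve \eqref{N}. For $w$ as in the definition of $\l(f,\varphi)$, concavity gives $L(w-u)\ge0$. So $w-u$ has a maximum on $\p\O$, where $w_\nu-\varphi\ge\l$. Thus $\l=\l(f,\varphi)$. Since $u-\ep\eta$ is admissible for small $\ep$, we get $\l(0,\varphi)<\l$.

Conversely, let $\l(0,\varphi)<\l(f,\varphi)$, and choose an admissible $\underline u$ with $\underline u_\nu<\l(f,\varphi)+\varphi$. Take a smooth $w$ with $w_\nu=\varphi$. For large $N$, $w+N\eta$ solves \eqref{N} with a right side $f_0\ge f$. Along the segment from $f_0$ to $f$ every solution has $\l\ge\l(f,\varphi)$, so Proposition \ref{sub} applies with $\mathcal U=\bar\O$.

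Finally, $w=\ep|x|^2$ shows that $\l(0,\varphi)\le-\min\varphi$. Maclaurin's inequality and the divergence theorem give $\int_{\p\O}(\l(f,\varphi)+\varphi)\ge n\int_\O(f/C_n^k)^{1/k}$. So \eqref{suff} is sufficient. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{two}.} Let $\Sigma$ be a component of $\p\O$, and $\Sigma_d$ its inner parallel hypersurface at distance $d$. For any solution,
\[
I(d):=\int_{\Sigma_d}(\Delta u-u_{\nu\nu})=\int_{\Sigma_d}u_\nu\tr h>0.
\]
Suppose $H<0$ somewhere on $\Sigma$, and let $f=1$. If $\int_\Sigma H<0$, take $\varphi=0$, so that $\l>0$. Otherwise take $\varphi\ge0$ with $\int_\Sigma H\varphi$ very negative, and recall that $\l\le C(\O)$. In both cases $I(0)<0$, so there is no solution.

Now let $H\ge0$. Since $-u_{\nu\nu}\le\Delta u-u_{\nu\nu}$ and $\tr h\ge0$, we have $I'\le C(I+1)\le C$. The equation gives $f\le\Delta u(\Delta u-u_{\nu\nu})$, so $I(d)\int_{\Sigma_d}\Delta u\ge c$. Hence, for a small fixed $d_1$,
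\[
\int_0^{d_1}\frac{c\,d\tau}{I(0)+C\tau}\le\int_\O\Delta u\le C.
\]
Thus $\int_\Sigma H\psi=I(0)\ge c$. For a small fixed $\ep$ we can therefore solve $\Delta_\Sigma g+H(\psi-\ep)=c'$ on $\Sigma$, with a constant $c'\ge c$. For large $N$, the function
\[
\underline u=g\circ\pi+s(\psi\circ\pi-\ep)+Ns^2
\]
is admissible in a fixed collar of $\Sigma$, and $\underline u_\nu=u_\nu-\ep$. By \cite[Theorem 1.1]{CZZ}, which extends \cite{LW}, a smooth admissible solution of $\s_2(D^2u)=f$ in $B_2$ is bounded in $C^{2,\alpha}(B_{1/2})$ in terms of $n$, $\alpha$, $\inf f$, $\|f\|_{C^\alpha}$ and $\|u\|_{L^\infty}$. So $|D^2u|\le C$ outside the collars, and Proposition \ref{sub} applies. \qed

\section{The $(n-1)$-Hessian equation}

In this section we prove the following estimate, and then Theorem \ref{main}.

\begin{prop}\label{key}
If $k=n-1\ge3$ and $\O$ is strictly $(n-2)$-convex, then $M\le C$.
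\end{prop}

Suppose instead that $M\to\infty$. We keep the conventions of Section 3. For $i<n$ we have $\l_i>0$, and we put
\[
\mu_i=1/\l_i,\qquad S=\sum_{i<n}\mu_i,\qquad\theta_i=\mu_i/S.
\]
Then $\s_{n-1}=(\l_n+1/S)\,S\l_1\cdots\l_{n-1}$. Thus $\rho=\l_n+1/S$, $0<\rho S\le n$, and $|\l_n|\le\l_{n-1}$. The same fact for the $n-1$ principal curvatures gives
\begin{equation}\label{2c}
h(\tau,\tau)+h(\tau',\tau')\ge c\quad\text{for orthonormal tangent vectors }\tau,\tau'.
\end{equation}
We also have \cite{Sau}
\begin{equation}\label{tf}
\tr(B^2Y)\ge0\quad\text{for }Y\in\bar\Gamma_{n-1}\text{ and }B\text{ symmetric and trace-free}.
\end{equation}
Indeed, in an eigenbasis of $Y\in\Gamma_{n-1}$ we have $\l_i+\l_j>0$, $\l_n>-1/S$ and $B_{nn}^2\le S\sum_{i<n}\l_iB_{ii}^2$.

Differentiating the factorization of $\s_{n-1}$ gives, for distinct $i,j<n$,
\begin{equation}\label{ac}
\begin{gathered}
a_i=\theta_i^2+\rho\mu_i(1-\theta_i),\qquad c_{in}=\mu_i(1-\theta_i),\\
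c_{ij}=\mu_i\theta_j^2+\mu_j\theta_i^2+\rho\mu_i\mu_j(1-\theta_i-\theta_j).
\end{gathered}
\end{equation}
For a symmetric $X$ and $i<n$, put $w_i=\mu_iX_{ii}$, $m_i=\theta_iX_{ii}$ and $\bar m=\sum\theta_im_i$. Let $\hat X$ be $\diag(w_i)$ multiplied on both sides by the orthogonal projection of $\mathbb R^{n-1}$ onto $(\sqrt{\theta_1},\dots,\sqrt{\theta_{n-1}})^\perp$. Then
\[
\hat X_{ii}=w_i-\mu_i(2m_i-\bar m),\qquad|\hat X|^2=\sum(1-2\theta_i)w_i^2+\Big(\sum\theta_iw_i\Big)^2.
\]
In the direction of the diagonal of $X$, the first two derivatives of $\rho$ are $X_{nn}+\bar m$ and $-2\sum\mu_i(m_i-\bar m)^2$. Those of $\log(S\l_1\cdots\l_{n-1})$ are $\tr\hat X$ and $-|\hat X|^2$. Hence
\begin{equation}\label{Q0}
Q_0(X)=2\sum_{i<n}\mu_i(m_i-\bar m)^2+\frac{(X_{nn}+\bar m)^2}\rho+\rho|\hat X|^2\ \ge\ \frac\rho n\sum_{i<n}(1-\theta_i)w_i^2.
\end{equation}
For the inequality, note that the first term equals $\frac2S\big(\sum\theta_iw_i^2-(\sum\theta_iw_i)^2\big)$ and that $1/S\ge\rho/n$.

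\begin{lem}\label{rank}
We have $W=\l_1e_1\otimes e_1+o(1)$ uniformly on $\bar\O$.
\end{lem}

\begin{proof}
Suppose that $\max\l_2$ stays away from zero.

\textit{Step 1. The test function.} Let $g(t)=\log t+\ep t^2$, let $\bar\l_i$ be the eigenvalues of $W$, and for $\tau\in\mathbb R$ put
\[
F_\tau=\sum_{\bar\l_i>0}\big(g(\bar\l_i)-\tau\big)_++\ep\Xi.
\]
The convex functions $\tau\mapsto\max F_\tau$ subconverge to a convex function $F(\tau)$, and $F(\tau)\ge2|\tau|-O(1)$ as $\tau\to-\infty$. Fix $\tau$ at which $F'(\tau)$ exists and is less than $-1$. Take maximum points of $F_\tau$ at which $\Xi$ and all $\bar\l_i$ converge. The limit of $F_{\tau'}$ at these points is a convex function of $\tau'$ touching $F$ from below at $\tau$. So it is differentiable there, with derivative $-q\le-2$. This means that, with $I=\{1,\dots,q\}$, the $\l_a$ for $a\in I$ and the gap $\l_q-\l_{q+1}$ stay away from zero, and that $F_\tau=\sum_{a\in I}(g(\bar\l_a)-\tau)+\ep\Xi$ near the maximum point. Here $q<n$, because $\s_{n-1}(D^2u/M)\to0$.

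If this point is on $\p\O$, the corresponding eigenvectors $\xi_a$ of $W$ are tangent. By \eqref{Wb} and \eqref{2c}, $\p_\nu F_\tau\le-2\sum_Ih(\xi_a,\xi_a)+C\ep<0$ for small $\ep$. So the point is interior.

\textit{Step 2. The interior inequality.} Choose an orthonormal basis $\xi_i=e_i+o(1)$ such that $\xi_1,\dots,\xi_q$ span the top $q$ eigenvectors of $W$. Put $X^a=X^{\xi_a}$ and $\cT=\cE+\sum_I(Q(X^a)+\|X^a\|^2)$. The first two derivatives of $\sum_Ig(\bar\l_a)$ at $W$ involve only entries with an index in $I$, and they are continuous in $W$ thanks to the gap. The usual formula for these derivatives and \eqref{Wi} give
\[
0\ge LF_\tau\ge\sum_{a\in I}\mu_a\cJ_a+c_1\cT-o(\cT),
\]
where $c_1>0$ is independent of the index and
\[
\cJ_a=Q(X^a)-\sum_{b\in I}\sum_l\mu_ba_l(X^a_{bl})^2+2\sum_{j\notin I}\sum_l\frac{a_l(X^a_{jl})^2}{\l_a-\l_j}.
\]
It suffices to show that $\sum\mu_a\cJ_a\ge-o(\cT)$. Since $X^a\xi_b=X^b\xi_a$, we have $\sum_la_l(X^a_{bl}-X^b_{al})^2=o(\cT)$. Also $\l_a-\l_n\le\l_a(1+\theta_a)$ and $a_l\ge c(\theta_l^2+\rho)$ for $l<n$. The negative terms are of three kinds.

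(i) \emph{Entries $X^a_{bl}$ with $b\ne l<n$.} By \eqref{ac},
\[
c_{bl}-\mu_ba_l=\mu_l\theta_b^2-\rho\mu_b^2\theta_l=\mu_l\theta_b^2+o(a_l).
\]
So $Q(X^a)$ absorbs these terms. For $b=a$ and $l\in I$ it leaves $\mu_a\mu_l\theta_a^2(X^a_{al})^2$. Up to $o(\cT)$, this cancels the term $-\mu_l\mu_a\theta_a^2(X^l_{aa})^2$ of $\mu_l\cJ_l$.

(ii) \emph{Entries $X^a_{bn}$.} Their coefficient is at least $\mu_a\mu_b(1-2\theta_b)$. For $a\ne b$ we add the term with $a,b$ exchanged and use $\theta_a+\theta_b\le1$. For $a=b$, the last sum in $\cJ_a$ raises the coefficient to at least $\mu_a^2\big(1-2\theta_a+\frac{2\theta_a^2}{1+\theta_a}\big)=\mu_a^2\frac{1-\theta_a}{1+\theta_a}$.

(iii) \emph{Diagonal entries of $X=X^a$.} After (i), what remains of $\cJ_a$ is at least
\[
Q_0(X)-\mu_am_a^2-\rho\sum_{b\in I}w_b^2+\frac{2\mu_aX_{nn}^2}{1+\theta_a}.
\]
As $\rho\to0$, we have $\rho|\hat X|^2\ge\rho\sum_Iw_b^2-o(\cT)$ and, by \eqref{Q0}, $X_{nn}^2=\bar m^2+o(\cT)$. Since $\sum\mu_i(m_i-\bar m)=0$, we also have $\sum\mu_i(m_i-\bar m)^2\ge\mu_a(m_a-\bar m)^2/(1-\theta_a)$. So, up to $o(\cT)$, the expression is at least
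\[
\mu_a\Big(\frac{2(m_a-\bar m)^2}{1-\theta_a}+\frac{2\bar m^2}{1+\theta_a}-m_a^2\Big),
\]
which is nonnegative by the Cauchy-Schwarz inequality.
\end{proof}

We extend the solution across $\p\O$ by $v=v\circ\pi+Ns^2/2$ and $u=v+\phi$ for $s>0$.

\begin{lem}\label{ext}
For a large constant $N$, on a fixed neighborhood of $\bar\O$, the function $u$ is bounded in $C^1$ and satisfies $D^2u\in\Gamma_{n-1}$, $\s_{n-1}(D^2u)\ge c$. Moreover $|Dv\cdot\nu|\le C|s|$ near $\p\O$. At $y\in\p\O$, $D^2u(y)$ means the Hessian from inside, and the corresponding Taylor polynomial is at most $u+o(|\cdot-y|^2)$.
\end{lem}

\begin{proof}
Let $y_0\in\p\O$ and $G_0=D^2u(y_0)$. By Proposition \ref{normal}, $|G_0\nu|\le C$. Since the least eigenvalue of $G_0$ is also least in absolute value, $G_0\ge-CI$. With $B=(I+sh(y_0))^{-1}$, at $y_0+s\nu$ for $s>0$ we have
\[
D^2u=BG_0B+(N-u_{\nu\nu}(y_0))\nu\otimes\nu+Nsh+O(s),
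\]
with $O(s)$ independent of $N$. The min-max principle, applied to $G_0+CI\ge0$, gives $\l_i(BG_0B+CsI)\ge(1-Cs)\l_i(G_0)$ for suitable constants. By \eqref{geo}, $D^2u-(BG_0B+CsI)\in\Gamma_{n-1}$ for large $N$ and small $s$. This proves admissibility and the lower bound. The last claim holds because $N\ge u_{\nu\nu}(y_0)$, and the others are clear.
\end{proof}

\noindent\textbf{The two-point quantities.} Let $x\in\bar\O$ and $|y-x|\le d_0$, with $d_0$ small. For $x$ near $\p\O$ put $b=s(y)-s(x)$ and
\[
Z=b\,\nu(x)+\big(I-\nu(x)\otimes\nu(x)\big)\big(y-b\,\nu(y)-x\big).
\]
We glue this to $y-x$ by a cutoff in $x$. Then $Z$ is smooth and $Z=y-x+O(|y-x|^2)$. Near $\p\O$, the derivative of $Z$ is $\nu(x)$ when $y$ moves along $\nu(y)$. It is $-\nu(x)+hZ+O(|Z|^2)$ when $x$ moves along $\nu(x)$. For a unit vector $\xi$ with $\beta=W(\xi,\xi)>0$, define
\begin{gather*}
U=v(y)-v(x)-Dv(x)\cdot Z,\qquad t=W(\xi,Z)/\beta,\qquad r=|Z|^2,\qquad\delta=\sqrt{t^2+r^2},\\
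V=Z-t\xi,\qquad J=W(V,V),\qquad\Theta=C_0\beta^{-p}e^{-\ep\Xi},\qquad p=1+\ep.
\end{gather*}
Here $W$ and $\Xi$ are evaluated at $x$, and $C_0$ is chosen so that $\Theta\ge1$. Note that $W(\xi,V)=0$.

Call a sequence of points $(x,\xi,y)$ \emph{good} if $\beta$ and $r$ stay away from zero and $\xi=e_1+o(1)$. The next two lemmas hold for $\ep$ small and then $d_0$ small. Their constants $c,C$ do not depend on the lower bounds for $\beta$ and $r$, since errors $o(1)$ are eventually smaller than any fixed multiple of $r$.

\begin{lem}\label{bdry}
Consider a good sequence with $x,y\in\p\O$ and $\xi\perp\nu(x)$. Let $\p$ be the derivative as $x$ and $y$ move along their outer normals, with $\xi$ fixed. Then
\begin{gather*}
|\p U|+|\p r|\le Cr,\qquad|\p t|\le C\delta,\qquad|\p\beta|+|\p\log\Theta|\le C,\\
\p J=o(1),\qquad\p(\Theta r)\ge\Theta(cr-Ct^2).
\end{gather*}
\end{lem}

\begin{proof}
The vector $Z$ is tangent at $x$, and $\p Z=hZ+O(r)$. Hence $\p r=2h(Z,Z)+O(r^{3/2})$ and $\p U=-D^2v(\nu,Z)-Dv\cdot hZ+O(r)=O(r)$. By \eqref{Wb} and Lemma \ref{rank},
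\[
\p\log\beta=-2h(\xi,\xi)+o(1),\qquad\p t=h(\xi,\xi)t+O(r),
\]
and $\p J=o(1)$ because $WV=o(1)$. Thus
\[
\Theta^{-1}\p(\Theta r)=2h(\xi,\xi)r+2h(Z,Z)+O(\ep r+r^{3/2}).
\]
Since $Z\cdot\xi=t+o(1)$, the last claim follows from \eqref{2c}.
\end{proof}

\begin{lem}\label{int}
Consider a good sequence with $x\in\O$, and let $Y=D^2u(y)$. There are curves through $(x,\xi,y)$ and numbers $\cT\ge1$, $\cB\ge0$ such that $A'=\sum\dot y\otimes\dot y$ is a sum of squares of symmetric trace-free matrices, and
\begin{itemize}
\item[(a)] $\tr A'\ge\frac12-Cr\cT$ and $\cL U\ge\tr(A'Y)-Cr\cT$;
\item[(b)] $\|\dot t\|+\|\dot r\|\le Cr\sqrt\cT$, $|\cL r|\le Cr\cT$ and $\|\dot\beta\|^2+|\cL\beta|+\|\dot\Theta/\Theta\|^2\le C\cT$;
\item[(c)] $\cL\log\Theta\le-c\cT$ and $\cL(\Theta r)\le\Theta(Ct^2-cr)\cT$;
\item[(d)] $|\cL t|\le C\delta\cT+C\sqrt{\cB\cT}$ and $\cL J\ge\beta(\cB/2-C\delta^2\cT)$.
\end{itemize}
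If $y\in\p\O$, then $u$ is replaced near $y$ by the Taylor polynomial of Lemma \ref{ext}.
\end{lem}

\begin{proof}
Normalize $\l_1=1$, so that $\beta=1+o(1)$ and $\l_2=o(1)$. Let $\Pi$ be the projection onto $e_1^\perp$, and let $Q'(X)=Q(X)-2\sum_{l\ge2}c_{1l}X_{1l}^2\ge0$.

\textit{Step 1. The motion of $x$.} By \eqref{ac}, $A=\sum_\alpha B_\alpha^2$, where $B_0=\diag(\theta_1,\dots,\theta_{n-1},-1)$ and the other $B_\alpha$ are $\sqrt{\rho\mu_i\theta_j}\,(e_i\otimes e_i-e_j\otimes e_j)$, $i<j<n$. All of them are trace-free. We use curves indexed by $(\alpha,l)$, $1\le l\le n$, with $\dot x=B_\alpha\Pi e_l$, and two extra curves with $\dot x=\sqrt{a_1}\,e_1$ and $\dot x=0$. Let $\be$ be the family equal to $\Pi e_l$ on the curve $(0,l)$ and to zero on all others. Then $\|\be\|^2=n-1$.

As $n\ge4$, we have $\theta_2\le1/2$. Hence $a_1=o(a_2)$ and $c_{1l}=(1+o(1))a_l$. Also $c_{jl}\ge\mu_2a_l/n^2$ for $2\le j<l\le n$. This follows from \eqref{ac} and $\theta_{n-1}\ge1/n$: for $l<n-1$ use $1-\theta_j-\theta_l\ge\theta_{n-1}$, for $l=n-1$ use $c_{jl}\ge\mu_j\theta_l^2$, and for $l=n$ use $c_{jn}\ge\mu_2\theta_{n-1}$. Since $\mu_2\to\infty$ and $\rho\to0$, this and \eqref{Q0} give, for every symmetric $X$,
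\[
\sum_{\substack{j,l\ge2\\j\ne l}}a_lX_{jl}^2+\sum_{1<i<n}\big[(m_i-\bar m)^2+\rho\mu_i(1-\theta_i)X_{ii}^2\big]+(X_{nn}+\bar m)^2=o(Q'(X)).
\]
Therefore
\begin{equation}\label{str}
\|\Pi X\dot x-\bar m\be\|^2=o\big(Q'(X)+\|X\|^2\big).
\end{equation}

\textit{Step 2. The motion of $\xi$.} From now on $X=X^\xi$ and $\cT=\cE+Q(X)+\|X\|^2$. Let $\dot\xi$ be the projection of $\bar m\be$ to $\xi^\perp$. By \eqref{Lbeta} and \eqref{str},
\[
\cL\log\beta=\cJ+o(\cT),\qquad\cJ=Q(X)-\sum_la_lX_{1l}^2+2(n-1)\bar m^2.
\]
The differentiated equation reads $(X_{nn}+\bar m)/\rho+\tr\hat X=(\log f)_\xi$. Since $|\hat X|^2+(\tr\hat X)^2\ge(1+\frac1n)\hat X_{11}^2$, the last two terms of $Q_0$ in \eqref{Q0} add up to at least $(1+\frac1n)\rho X_{11}^2-o(\cT)$. Using $a_1X_{11}^2\le m_1^2+\rho X_{11}^2$, we get
\[
\cJ\ge\sum_{l\ge2}a_lX_{1l}^2+(m_1-2\bar m)^2+2(n-2)\bar m^2+\frac\rho nX_{11}^2-o(\cT).
\]
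Thus $\cJ\ge4\bar m^2-o(\cT)$. By \eqref{str} also $\cJ\ge c\|X\|^2-o(\cT)$, and since $\cJ\ge Q(X)-\|X\|^2$, we have $\cJ+\cE\ge c\cT$. So $w=-\log\Theta$ satisfies
\begin{equation}\label{Lw}
\cL w\ge(1+\ep)\cJ+\ep\cE-o(\cT)\ge4\bar m^2+c\cT.
\end{equation}
Let $\omega=D_xw$. Then $A(\omega,\omega)\le C\cT$ and $\dot w=\omega\cdot\dot x+o(\sqrt\cT)$.

\textit{Step 3. The motion of $y$.} Let $\zeta=\Pi Z$, so that $V=\zeta+o(1)$ and $Z\cdot e_1=t+o(1)$. Choose symmetric trace-free $P'_\alpha$ with
\[
P'_\alpha e_1=0,\qquad P'_\alpha\zeta=\tfrac12|\zeta|^2\Pi B_\alpha\omega,\qquad|P'_\alpha|^2=\tfrac12|\zeta|^2|\Pi B_\alpha\omega|^2.
\]
A multiple of a reflection of a $2$-plane in $e_1^\perp$ containing $\zeta$ and $\Pi B_\alpha\omega$, extended by zero, will do. Put $P_0=P_0'-\bar m(\zeta\otimes e_1+e_1\otimes\zeta)$, and $P_\alpha=P'_\alpha$ otherwise. Let $y$ move linearly, with $\dot y=(B_\alpha+P_\alpha)e_l$ on the curve $(\alpha,l)$. On the two extra curves take $\dot y=\frac12\sqrt{a_1}\,\omega_1\zeta$ and $\dot y=\frac12\sqrt{a_1}\,\omega_1\zeta'$, where $\zeta'\perp\zeta,e_1$ and $|\zeta'|=|\zeta|$. Then $A'$ has the required form, because the projection onto a $2$-plane is the square of a trace-free reflection.

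Let $z=y-x$. By construction, and since $a_1=o(1)$,
\begin{equation}\label{z}
\begin{gathered}
\<\be,\dot z\>=0,\qquad\dot z\cdot e_1=-\bar m\,\zeta\cdot\be+o(1),\\
\|\dot z\|^2=|\zeta|^2\big(2\bar m^2+\tfrac12A(\omega,\omega)\big)+o(\cT),
\end{gathered}
\end{equation}
and $2\zeta\cdot\dot z=|\zeta|^2\omega\cdot\dot x$ on each curve with $\dot x\ne0$. In particular $\|\dot z\|^2\le Cr\cT$, which gives the bound for $\tr A'$. It also shows that a smooth function $E(x,z)=O(|z|^2)$ satisfies $\|\dot E\|\le Cr\sqrt\cT$ and $|\cL E|\le Cr\cT$. We apply this to $r$, to $Z-z$, and to the Taylor remainder of $\phi$. With \eqref{diff} we obtain
\[
\cL U=\tr(A'Y)-2\<D^2u(x)\dot x,\dot z\>+O(r\cT).
\]
By the definition of the $B_\alpha$, and as $\cE\ge M^2a_1\ge M^2\rho/2$,
\[
\|\Pi D^2u(x)\dot x-(M/S)\be\|^2\le M^2(\rho^2+n\rho\l_2)=o(\cE).
\]
The $e_1$ component of $D^2u(x)\dot x$ contributes $-Ma_1=o(\cE)$ to the product with $\dot z$. As $\<\be,\dot z\>=0$, (a) follows. Next,
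\begin{align*}
\Theta^{-1}\cL(\Theta r)&=r(\|\dot w\|^2-\cL w)-2\<\dot w,\dot r\>+\cL r\\
&=-r\cL w-|\zeta|^2A(\omega,\omega)+2\|\dot z\|^2+O\big((|t|\sqrt r+r^{3/2})\cT\big).
\end{align*}
Together with \eqref{Lw} and \eqref{z}, this gives (c) for small $d_0$. Differentiating $W(\xi,Z-t\xi)=0$ once gives
\begin{equation}\label{tdot}
\dot t=\bar m\,\zeta\cdot\be+\dot Z\cdot e_1+o(\sqrt\cT)=O(r\sqrt\cT),
\end{equation}
which completes (b).

\textit{Step 4. Proof of (d).} Let $X'=X^V$, with associated numbers $m_i'$ and $\bar m'$, and let $\cB=Q'(X')$. Put $g=X\dot x\cdot e_1$ and $g'=X'\dot x\cdot e_1$. The symmetry $X'\xi=XV$ and \eqref{str} give
\[
g'=\bar m\,\zeta\cdot\be+o(\sqrt\cT+\|X'\|).
\]
On the first extra curve this says that $\sqrt{a_1}X'_{11}$, and hence $m_1'$, is $o(\sqrt\cT+\|X'\|)$. By \eqref{Q0}, $2(m_1'-\bar m')^2\le\cB$. Now \eqref{str} for $X'$ shows that $\|X'\|^2=\|X'\dot x\|^2\le C(\cT+\cB)$. So, up to errors $o(\sqrt{\cT+\cB})$,
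\[
\Pi X'\dot x=\bar m'\be,\qquad|\bar m'|\le\sqrt\cB,\qquad\dot V\cdot e_1=-g'.
\]
The last identity follows from $\dot V=\dot Z-\dot t\xi-t\dot\xi$ and \eqref{tdot}. Moreover $\<\be,\dot V\>=O(\delta\sqrt\cT)$ by \eqref{z}, and $\cL V=-\xi\,\cL t+O(\delta\cT)$.

Apply $\cL$ to $W(\xi,V)=0$. Up to errors $O(\delta\cT)+o(\sqrt{\cB\cT})$,
\begin{align*}
\beta\cL t&=Q(X,X')+2\<X\dot x,\dot V\>+2\<X'\dot x,\dot\xi\>\\
&=Q'(X,X')+2\<g,g'\>-2\<g,g'\>+2(n-1)\bar m\bar m'.
\end{align*}
The Cauchy-Schwarz inequality for $Q'$ gives the first part of (d). Finally $W(V,\cL V)=o(\cT)$, since $W(V,\xi)=0$ and $WV=o(1)$. So, up to $o(\cT+\cB)$,
\begin{align*}
\cL J&=Q(X')+4\<X'\dot x,\dot V\>+2\<W\dot V,\dot V\>\\
&=\cB+2\|g'\|^2-4\|g'\|^2+4\bar m'\<\be,\dot V\>+2\|g'\|^2\ \ge\ \cB-C\delta\sqrt{\cB\cT}.
\end{align*}
Undoing the normalization multiplies $J$ by $\beta+o(1)$, and (d) follows.
\end{proof}

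\noindent\textbf{Proof of Proposition \ref{key}.}

\textit{Step 1. A two-point maximum principle.} Let $\Psi(\Theta,x,t,r)$ be a fixed smooth function, defined for $t$ in an open interval, and let $\Phi=U-\Psi$. Assume that $\sup\Phi\to\Phi_0>0$. Assume also that on $\{\Phi\ge\Phi_0/2\}$ the quantities $\beta$ and $r$ stay away from zero, $|y-x|\le d_0/2$, and $t$ stays in a compact part of its interval.

At maximum points of $\Phi$, let $(\beta,t,r,\delta)\to(\beta_0,t_0,r_0,\delta_0)$. Put
\[
\tilde\Phi=\Phi+\frac J{\beta_0\delta_0}-\big|(\beta,t,r)-(\beta_0,t_0,r_0)\big|^4.
\]
By Lemma \ref{rank}, $J$ and its derivatives in $(\xi,y)$ are $o(1)$ on $\{\Phi\ge\Phi_0/2\}$. So $\tilde\Phi$ has local maximum points at which $\Phi\to\Phi_0$ and $(\beta,t,r)\to(\beta_0,t_0,r_0)$. We work at these points. Moving $y$ so that $Z$ moves in the direction $\xi$ gives
\begin{equation}\label{Pt}
|\Psi_t|\le C+2|\Psi_r|\sqrt r.
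\end{equation}
Assume further that, with a large constant $C_1$,
\begin{equation}\label{mono}
\Psi_r\ge C_1,\qquad\liminf\,(2p\Theta\Psi_\Theta+t\Psi_t)>0.
\end{equation}
Choose the sign of $e_1$ so that $\xi\cdot e_1=\cos\vartheta>0$. Rotating $\xi$ away from $e_1$ gives $(2p\Theta\Psi_\Theta+t\Psi_t)\tan\vartheta=o(1)$, by Lemma \ref{rank}. So the sequence is good.

Suppose $x\in\p\O$. Write $\xi=\sqrt{1-a^2}\,\tau+a\nu$ with $\tau$ tangent, and $y=\pi(y)+b\,\nu(y)$. Then $a=o(1)$ and $Z=Z_0+b\nu$, where $Z_0$ is tangent and independent of $b$. By \eqref{Wb},
\[
\beta=(1-a^2)W(\tau,\tau)+\gamma a^2,\qquad\beta t=\sqrt{1-a^2}\,W(\tau,Z_0)+\gamma ab,
\]
and $J=W(Z_0,Z_0)+\gamma b^2-\beta t^2$. By Lemma \ref{ext}, $|\p_bU|\le C|b|$. Hence
\[
0=(a\p_a+b\p_b)\tilde\Phi\le(C-2\Psi_r)b^2-(2p\Theta\Psi_\Theta+t\Psi_t)a^2+o(a^2+b^2).
\]
Thus $a=b=0$, and Lemma \ref{bdry} applies. From $\p\tilde\Phi\ge0$ we get
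\begin{equation}\label{altB}
\p\Psi\le Cr.
\end{equation}
Suppose $x\in\O$. Then $\cL\tilde\Phi\le0$, and the quartic term contributes $o(\cT+|\cL t|)$. By Lemma \ref{int}(d),
\[
\frac{\cL J}{\beta_0\delta_0}-(|\Psi_t|+1)|\cL t|\ge-C(1+\Psi_t^2)\delta\cT.
\]
With Lemma \ref{int}(a) and \eqref{tf}, we get
\begin{equation}\label{altI}
0\le\tr(A'Y)\le\cL\Psi-\Psi_t\cL t+C(1+\Psi_t^2)\delta\cT.
\end{equation}

\textit{Step 2. An upper bound for $U$.} We show that for some constants $R_1,K$, uniformly in $(x,\xi,y)$,
\begin{equation}\label{growth}
U\le R_1\Theta r+K|t|+o(1).
\end{equation}
Take $\Psi=R\Theta r+K\delta$ with $R\ge K$. It suffices to exclude $\sup\Phi\to\Phi_0>0$. Since $|U|\le C\sqrt r$, we have $R\Theta\sqrt r\le C$ where $\Phi>0$. So for large $R$ all assumptions of Step 1 hold, including \eqref{mono}. By \eqref{Pt}, $K|t|/\delta\le C_2$, with $C_2$ independent of $K$ and $R$. Fix $K=2C_2$. Then $|t|\le r\le C/R^2$. By Lemmas \ref{bdry} and \ref{int}, each of \eqref{altB} and \eqref{altI} gives $R\Theta(c-Cr)\le C$. This is false for large $R$, and \eqref{growth} follows.

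\textit{Step 3. A logarithmic barrier.} Let $\ell=\log\Theta+K_0s(x)+K_1$, with constants chosen so that $\ell\ge0$, and $\p\ell\ge1$ in the situation of Lemma \ref{bdry}. For $0<t<t_1$ put
\[
\Lambda(t)=\log\log\frac1t-\log\log\frac1{t_1},\qquad\Psi=R\Theta r+t\big(K+N\ell-\Lambda(t)\big).
\]
We choose $N\ge n$ large, then $R\ge R_1+1$ much larger than $N$, and finally $t_1$ small. Constants $C'$ may depend on $N$ and $R$, but not on $t_1$.

Take $x$ where $\l_1=1$, $\xi=e_1$, and $y$ with $Z=t\xi$. Then $\Phi\ge t(\Lambda(t)-C')$, which is positive for a small fixed $t$. So $\sup\Phi\to\Phi_0>0$ along a subsequence. By \eqref{growth}, $\Phi\le-\Theta r+t(\Lambda-N\ell)+o(1)$. Hence on $\{\Phi\ge\Phi_0/2\}$ the variable $t$ stays in a compact part of $(0,t_1)$, $N\ell\le\Lambda$, and
\begin{equation}\label{small}
\Theta r\le t\Lambda,\qquad\Theta\le C\big(\log\tfrac1t\big)^{1/n}.
\end{equation}
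So Step 1 applies. For small $t_1$ we have $R\Theta(t+\sqrt r)\le1$. Then $|\Psi_t|\le C$ by \eqref{Pt}, and \eqref{mono} holds because $2p\Theta\Psi_\Theta+t\Psi_t\ge(2N-C)t$.

If $x\in\p\O$, then $\p\Psi\ge cRr+(N-C)t$, contrary to \eqref{altB}. So $x\in\O$. We have
\[
\cL\Psi-\Psi_t\cL t=R\cL(\Theta r)+Nt\cL\ell+2N\<\dot t,\dot\ell\>+\Psi_{tt}\|\dot t\|^2,\qquad0<\Psi_{tt}\le\frac2{t\log(1/t)}.
\]
In particular $r\Psi_{tt}\le2$. By \eqref{altI} and Lemma \ref{int},
\[
0\le\tr(A'Y)\le(CNr+Ct-cRr-cNt)\cT+CNt\le-t\cT+C't.
\]
Thus $\cT\le C'$, so $\tr A'\ge1/4$ and $\tr\big(A'(Y-5C'tI)\big)<0$. By \eqref{tf}, $Y-\tau I\in\p\Gamma_{n-1}$ for some $0<\tau\le5C't$. Since $\frac d{d\tau}\s_{n-1}(Y-\tau I)=-2\s_{n-2}(Y-\tau I)$, Lemma \ref{ext} gives
\begin{equation}\label{last}
c\le\s_{n-1}(Y)\le C't\,\s_{n-2}(Y).
\end{equation}

On the other hand, $D_y^2\tilde\Phi\le0$ gives $Y\le C'\Theta I+\Psi_{tt}\,D_yt\otimes D_yt$, with $|D_yt|\le C$. So the largest eigenvalue of $Y$ is at most $C'(\Theta+\Psi_{tt})$, and all the others are at most $C'\Theta$ in absolute value. By \eqref{small} and \eqref{last},
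\[
c\le C't(\Theta+\Psi_{tt})\Theta^{n-3}\le C'\big(\log\tfrac1{t_1}\big)^{-3/n}.
\]
This is false for small $t_1$, and Proposition \ref{key} is proved. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} The case $k=1$ is linear, the case $k=n$ is in \cite{LTU}, and the case $k=2$ is contained in Theorem \ref{two}. For $k=n-1\ge3$, existence follows from Propositions \ref{grad} and \ref{key} by the continuity method of Section 3, where uniqueness was also noted. \qed

\end{document}
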